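\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\tF}{\widetilde F}

\title{Rayleigh's conjecture for planar plates and its nonlinear extensions: a short proof by polarization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\begingroup
\renewcommand{\thefootnote}{}
\footnotetext[0]{%
\textit{2020 Mathematics Subject Classification.}
Primary 35P15; Secondary 35P30, 35J35.\par
\textit{Keywords.} Clamped plate, Rayleigh's conjecture, polarization,
majorization.}
\endgroup

\begin{abstract}
Bucur and Laugesen proved that among bounded planar open sets of given area,
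the infimum of $\norm{\Delta u}_q/\norm{u}_p$ over clamped functions is
smallest for the disk, whenever $1\le p,q\le\infty$. The case $p=q=2$ is
Rayleigh's conjecture, first proved by Nadirashvili. We give a short
self-contained proof of their theorem, including all its equality statements.
The new step is to polarize the primitive of the rearranged Laplacian. This
yields one explicit clamped function on the disk whose Laplacian has the same
$L^q$ norms as $\Delta u$ and which dominates $u$ in every $L^p$ norm at once.
Neither the two-ball problem nor the paired comparison theorem is needed.
\end{abstract}

\section{Introduction and main results}

Can a sign-changing deflection of a clamped plate be replaced by a radial one
that is larger and costs the same bending energy? In the plane it can, by an
explicit formula that does not depend on the norms used to measure size and
energy. Rayleigh's conjecture follows, and so do the nonlinear extensions
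found by Bucur and Laugesen~\cite{BL}.

The formula starts from the primitive $F$ of the decreasing rearrangement of
$-\Delta u$, on a domain of area $1$. The positive part of $u$ is controlled
by $F(s)$ and the negative part by $F(1-s)$. We exchange these two values
wherever necessary, so that the larger one lies to the left of $s=1/2$. The
exchange preserves the distribution of $|F'|$, and the resulting profile
controls both parts of $u$ together.

\subsection*{Definitions}

Throughout, $\Omega\subset\R^2$ is nonempty, bounded and open, and $\Omega^*$
is the disk of equal area centered at the origin. Functions are real valued.
As in~\cite{BL,KP}, the clamped classes are
\[
 X_q(\Omega)=W_0^{2,q}(\Omega)\quad(1\le q<\infty),\qquad
 X_\infty(\Omega)=\Bigl\{u\in\bigcap_{1<r<\infty}W_0^{2,r}(\Omega):
 \Delta u\in L^\infty(\Omega)\Bigr\},
\]
where $W_0^{2,q}$ denotes the $W^{2,q}$-closure of $C_c^\infty$. Their
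elements are extended by zero to $\R^2$. The elementary bounds
\begin{equation}\label{eq:embed}
 \norm{u}_\infty\le\norm{\partial_1\partial_2u}_1,\qquad
 \norm{\nabla u}_2^2\le\norm{u}_\infty\norm{\Delta u}_1
\end{equation}
pass from $C_c^\infty(\Omega)$ to $X_1(\Omega)$ by density. Thus every
$u\in X_q(\Omega)\subset X_1(\Omega)$ is continuous on $\R^2$, vanishes
outside $\Omega$ and belongs to $H^1(\R^2)$. For $1\le p,q\le\infty$, put
\[
 \Gamma_{p,q}(\Omega)=\inf_{0\ne u\in X_q(\Omega)}
 \frac{\norm{\Delta u}_q}{\norm{u}_p}.
\]
The first eigenvalue of the clamped plate is $\Gamma_{2,2}(\Omega)^2$.

\subsection*{Disk minimality for all $p,q$}

The result to be proved is \cite[Theorem~1]{BL}.

\begin{theorem}[Bucur--Laugesen]\label{thm:disk}
For all $1\le p,q\le\infty$,
\begin{equation}\label{eq:main}
 \Gamma_{p,q}(\Omega)\ge\Gamma_{p,q}(\Omega^*).
\end{equation}
Moreover:
\begin{enumerate}
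\item[(a)] for $q>1$, the two sides are equal precisely when $\Omega$ is a disk;
\item[(b)] for $q=1$ and $p<\infty$, they are equal whenever $\Omega$ is
obtained from a disk by deleting a set of zero $H^1$-capacity;
\item[(c)] for $q=1$ and $p=\infty$, both sides vanish.
\end{enumerate}
\end{theorem}

\subsection*{One radial competitor for all exponents}

We deduce Theorem~\ref{thm:disk} from the following comparison.

\begin{theorem}[Polarized comparison]\label{thm:comparison}
Let $1<q\le\infty$ and $0\ne u\in X_q(\Omega)$. There is a positive, radially
decreasing function $z\in X_q(\Omega^*)$ such that $|\Delta z|$ is
equimeasurable with $|\Delta u|$ and
\begin{equation}\label{eq:comparison}
 \norm{u}_p\le\norm{z}_p\qquad\text{for every }1\le p\le\infty.
\end{equation}
If equality holds for some $p$, then $\Omega$ is a disk.
\end{theorem}

Section~\ref{sec:lemmas} contains two short lemmas. They give the inequalities
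of both theorems in Section~\ref{sec:proof} and the equality statements in
Section~\ref{sec:equality}.

\subsection*{Prior work, and what is simplified}

Talenti~\cite{T81} applied his elliptic comparison~\cite{T76} to the two nodal
sets of a plate eigenfunction, reducing Rayleigh's conjecture to a problem on
two balls. That problem was solved in the plane by Nadirashvili~\cite{N}, and
in dimensions two and three by Ashbaugh and Benguria~\cite{AB}.
Leylekian~\cite{L} extended Nadirashvili's method to $1<p=q<\infty$. Other
planar cases that precede Theorem~\ref{thm:disk} include $q=1$ \cite{FM,PRT},
$(p,q)=(\infty,\infty)$ \cite{KP} and $(p,q)=(1,2)$ \cite{ABLL}. Recent
preprints treat $p=q=2$ in dimensions four and higher by different
methods~\cite{S,DSZ1,DSZ2}.

The closest work is that of Bucur and Laugesen. Their paired comparison
theorem~\cite{BL2} bounds $\norm{u}_p$ by the larger of the norms of the two
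radial potentials generated by $F(s)$ and $F(1-s)$. Which one is larger can
depend on $p$. The proof requires, for each finite $p$, an endpoint inequality
for a nonlinear functional of two truncated potentials, and $p=\infty$ has its
own argument. Equality is analyzed with the Brothers--Ziemer theorem. The
application in~\cite{BL} adds a boundary approximation lemma for $q=\infty$.

From~\cite{BL,BL2} we take the idea of keeping $F$ fixed and the formula for
radial potentials. We give up equimeasurability of the \emph{signed}
Laplacian, which the quotient does not see. In return, the endpoint inequality
is replaced by Lemma~\ref{lem:polar}, a linear inequality that involves no
exponent. Equality for every $p$ reduces to $p=1$, where the isoperimetric
theorem and Gauss--Green suffice. No approximation is needed at $q=\infty$.
We neither use nor reprove the paired comparison theorem.

The individual tools are classical. Lemma~\ref{lem:talenti} is Talenti's level
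set inequality, integrated once. For polarization, see Brock and
Solynin~\cite{BS}. The oscillation $s^{-1}\int_0^sU-U(s)$ of a decreasing
rearrangement $U$ goes back to Bennett, DeVore and Sharpley~\cite{BDS}, and
its estimation by truncation is familiar from Sobolev inequalities~\cite{MMP}.
Nadirashvili also altered a radial flux without changing the modulus of the
Laplacian, by taking its absolute value; see~\cite[Lemma~4]{L}. The case $p=1$
of~\eqref{eq:comparison} is essentially due to Leylekian;
see~\cite[Theorem~5.2]{ABLL}. What appears to be new is the polarization of
$F$ and the resulting comparison with a single function.

\section{Level sets and polarization}\label{sec:lemmas}

Both theorems are invariant under dilation, so from now on $|\Omega|=1$. Then
$B=\Omega^*=\{\pi|x|^2<1\}$, and $x\mapsto\pi|x|^2$ carries area on $B$ to
length on $(0,1)$.

Fix $0\ne u\in X_1(\Omega)$ and let $f=-\Delta u$. Approximating $u$ by
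functions in $C_c^\infty(\Omega)$ and using~\eqref{eq:embed} gives
\begin{equation}\label{eq:weak}
 \int_\Omega f\,dx=0,\qquad
 \int_\Omega\nabla u\cdot\nabla\psi\,dx=\int_\Omega f\psi\,dx
 \quad\text{for bounded }\psi\in H^1(\R^2).
\end{equation}
The choice $\psi=u$ shows that $f\not\equiv0$. Let $f^\downarrow$ be the
nonincreasing function on $(0,1)$ that is equimeasurable with $f$, signs
included, and define
\[
 F(s)=\int_0^sf^\downarrow(\tau)\,d\tau,\qquad \tF(s)=F(1-s),
 \qquad 0\le s\le1.
\]
The function $F$ is concave, vanishes at $0$ and $1$, and is not identically
zero. Hence $F>0$ on $(0,1)$. It satisfies the Hardy--Littlewood bound
$\int_Ef\,dx\le F(|E|)$ for measurable $E\subset\Omega$. Replacing $u$ by $-u$
interchanges $F$ and $\tF$, because $f$ has mean zero.

\begin{lemma}[Talenti's inequality, integrated]\label{lem:talenti}
Write $\mu(t)=|\{u>t\}|$. For every $t\ge0$,
\begin{equation}\label{eq:talenti}
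 4\pi\int_\Omega(u-t)_+\,dx\le\int_0^{\mu(t)}F(\tau)\,d\tau .
\end{equation}
\end{lemma}

\begin{proof}
Let $P(t)$ be the perimeter of $\{u>t\}$ in the sense of De Giorgi. For
$t,h>0$, take $\psi=\min\{(u-t)_+,h\}$ in~\eqref{eq:weak}. By the coarea
formula and Cauchy--Schwarz,
\[
 \Bigl(\int_t^{t+h}P(\tau)\,d\tau\Bigr)^{2}
 =\Bigl(\int_\Omega|\nabla\psi|\,dx\Bigr)^{2}
 \le\bigl(\mu(t)-\mu(t+h)\bigr)\int_t^{t+h}\!\!\int_{\{u>\tau\}}f\,dx\,d\tau .
\]
Divide by $h^2$ and let $h\to0$. Together with the isoperimetric inequality
and the Hardy--Littlewood bound, this gives for almost every $t>0$ that
\begin{equation}\label{eq:chain}
 4\pi\mu(t)\le P(t)^2\le-\mu'(t)\int_{\{u>t\}}f\,dx\le-\mu'(t)F(\mu(t)).
\end{equation}
Now integrate over $(t,\infty)$. The left side gives the left side
of~\eqref{eq:talenti}. The right side is minus the derivative of the
nonnegative, nonincreasing function $t\mapsto\int_0^{\mu(t)}F$, so its
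integral is at most $\int_0^{\mu(t)}F$.
\end{proof}

The \emph{polarization} of $F$ about the midpoint is
\[
 G(s)=\begin{cases}
 \max\{F(s),F(1-s)\},&0\le s\le1/2,\\
 \min\{F(s),F(1-s)\},&1/2\le s\le1.
 \end{cases}
\]
The two formulas agree at $s=1/2$. Thus $G$ is absolutely continuous, positive
on $(0,1)$ and zero at both endpoints.

\begin{lemma}[Polarization]\label{lem:polar}
The functions $|G'|$ and $|F'|$ are equimeasurable, and
$\int_0^1G=\int_0^1F$. If $a,b\ge0$ and $a+b\le s\le1$, then
\begin{equation}\label{eq:polar}
 \int_0^aF+\int_0^b\tF\le\int_0^sG .
\end{equation}
\end{lemma}

\begin{proof}
On $(0,1/2)$, the functions $G(\tau)$ and $G(1-\tau)$ are the maximum and
minimum of $F$ and $\tF$. Their values are therefore those of $F$ and $\tF$ in
some order, and so are their derivatives almost everywhere. This proves the
first two claims.

For~\eqref{eq:polar} we may enlarge $b$ and assume $b=s-a$. The left side is
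then
\[
 \int_0^1F(\tau)\,d\tau-\int_0^{1-s}F(a+\tau)\,d\tau,
\]
which is convex in $a\in[0,s]$ because $F$ is concave. Hence it is at most the
larger of its endpoint values, $\int_0^s\tF$ and $\int_0^sF$. Each of $G-F$
and $G-\tF$ is nonnegative on $(0,1/2)$, nonpositive on $(1/2,1)$, and has
integral zero. So each has nonnegative integral over $(0,s)$.
\end{proof}

\section{Planar proof --- inequalities in Theorems~\ref{thm:disk}
and~\ref{thm:comparison}}\label{sec:proof}

Suppose now that $0\ne u\in X_q(\Omega)$ with $1<q\le\infty$. The competitor is
\begin{equation}\label{eq:z}
 z(x)=Z(\pi|x|^2),\qquad
 Z(s)=\frac1{4\pi}\int_s^1\frac{G(\tau)}{\tau}\,d\tau .
\end{equation}
It is positive and radially decreasing in $B$.

\subsubsection*{The competitor is clamped}

If $G$ in~\eqref{eq:z} is replaced by $H\in C_c^\infty(0,1)$, the resulting
function $z_H$ belongs to $C_c^\infty(B)$. With $s=\pi|x|^2$,
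\[
 \nabla z_H=-\frac{H(s)}{2s}\,x,\qquad
 |D^2z_H|\le C\Bigl(|H'(s)|+\frac{|H(s)|}{s}\Bigr),\qquad
 -\Delta z_H=H'(s).
\]
For $1<r<\infty$, Hardy's inequality
$\norm{H/s}_r\le\frac r{r-1}\norm{H'}_r$ therefore gives
$\norm{z_H}_\infty+\norm{z_H}_{W^{2,r}}\le C_r\norm{H'}_r$.
By Lemma~\ref{lem:polar}, $G\in W_0^{1,r}(0,1)$ for each finite $r\in(1,q]$.
Letting $H\to G$ in that space shows that $z\in W_0^{2,r}(B)$ and
$-\Delta z=G'(\pi|x|^2)$. Hence $|\Delta z|$ is equimeasurable with
$|F'|=|f^\downarrow|$, and so with $|\Delta u|$. In particular $z\in X_q(B)$,
also when $q=\infty$.

\subsubsection*{The competitor is larger}

Apply Lemma~\ref{lem:talenti} to $u$ and to $-u$, add, and use
Lemma~\ref{lem:polar} with $a=|\{u>t\}|$ and $b=|\{u<-t\}|$. The result is
\begin{equation}\label{eq:key}
 4\pi\int_\Omega(|u|-t)_+\,dx\le\int_0^sG
 \qquad\text{whenever }t\ge0\text{ and }|\{|u|>t\}|\le s\le1 .
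\end{equation}
On the other hand, Fubini's theorem gives
$4\pi\int_0^s(Z(\tau)-Z(s))\,d\tau=\int_0^sG$. Taking $t=0$ and $s=1$, we find
\[
 \delta:=\norm{z}_1-\norm{u}_1\ge0 .
\]

Let $U$ be the nonincreasing rearrangement of $|u|$ on $(0,1)$. The choice
$t=U(s)$ is allowed in~\eqref{eq:key}, and gives
\[
 \int_0^sU-sU(s)\le\int_0^sZ-sZ(s),\qquad 0<s<1 .
\]
This says that the average $s^{-1}\int_0^s(Z-U)$, which is locally absolutely
continuous, has nonpositive derivative. Its value at $s=1$ is $\delta$.
Therefore
\begin{equation}\label{eq:major}
 \int_0^s(U+\delta)\le\int_0^sZ,\qquad 0<s\le1 .
\end{equation}
The Hardy--Littlewood--P\'olya principle now yields
\begin{equation}\label{eq:delta}
 \norm{U+\delta}_p\le\norm{Z}_p=\norm{z}_p,\qquad 1\le p\le\infty .
\end{equation}
Indeed, put $V=U+\delta$. For finite $p$, the nonincreasing function $V^{p-1}$
is a positive superposition of indicators of intervals $(0,s)$, so that
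$\int V^p\le\int V^{p-1}Z\le\norm{V}_p^{p-1}\norm{Z}_p$. For $p=\infty$,
divide~\eqref{eq:major} by $s$ and let $s\to0$. Since $\delta\ge0$ and
$\norm{U}_p=\norm{u}_p$, inequality~\eqref{eq:comparison} follows. \qed

\subsubsection*{Inequality in Theorem~\ref{thm:disk}}

For $q>1$ and $0\ne u\in X_q(\Omega)$, we have shown that
\begin{equation}\label{eq:quotients}
 \Gamma_{p,q}(B)\le\frac{\norm{\Delta z}_q}{\norm{z}_p}
 =\frac{\norm{\Delta u}_q}{\norm{z}_p}
 \le\frac{\norm{\Delta u}_q}{\norm{u}_p}.
\end{equation}
For $q=1$, density and~\eqref{eq:embed} let us restrict the infimum to
$u\in C_c^\infty(\Omega)$. Then $z\in X_2(B)\subset X_1(B)$,
and~\eqref{eq:quotients} holds again. The infimum over $u$
gives~\eqref{eq:main}. \qed

\paragraph{Remark (role of the dimension).}
In the plane, the isoperimetric lower bound for $P^2$ in~\eqref{eq:chain} is
linear in $\mu$. This is why the contributions of the two signs of $u$ simply
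add in~\eqref{eq:key}. No claim is made here about higher dimensions.

\section{Equality cases}\label{sec:equality}

\subsection{Equality in Theorem~\ref{thm:comparison}}

Suppose $\norm{u}_p=\norm{z}_p$ for some $p$. Then $\delta=0$
by~\eqref{eq:delta}. With $a=|\{u>0\}|$ and $b=|\{u<0\}|$, equality thus holds
throughout in
\[
 4\pi\norm{u}_1\le\int_0^aF+\int_{1-b}^1F\le\int_0^1F=4\pi\norm{z}_1 .
\]
Hence $a+b=1$, and~\eqref{eq:talenti} is an equality at $t=0$ for both $u$ and
$-u$. After a change of sign we may assume $a>0$.

All terms of~\eqref{eq:chain} must then agree for almost every $t$. Choose
such levels $t_j\downarrow0$ below $\max u$. Since $\mu(t_j)>0$, we have
$\mu'(t_j)\ne0$, and so
\[
 P(t_j)^2=4\pi\mu(t_j),\qquad \int_{\{u>t_j\}}f\,dx=F(\mu(t_j)).
\]
A set of finite positive area with equality in the isoperimetric inequality is
a disk up to a null set~\cite[Theorem~14.1]{M}. Thus $\{u>t_j\}$ agrees almost
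everywhere with an open disk $D_j$, and $u\ge t_j$ on all of $D_j$ by
continuity. The disks $D_j$ increase to an open disk $D\subset\{u>0\}$ of area
$a$. An open set containing a disk of the same area must equal that disk.
Therefore
\[
 \{u>0\}=D,\qquad\int_Df\,dx=F(a).
\]
In the same way, $D'=\{u<0\}$ is a disk or is empty.

We finish with the flux observation used in~\cite{BL} to exclude two disks.
The field $\nabla u\in W^{1,1}(\R^2;\R^2)$ vanishes almost everywhere outside
$D\cup D'$, and $\overline{D'}$ meets $\partial D$ in at most one point. So
the trace of $\nabla u$ on $\partial D$, which may be computed from outside,
is zero. Gauss--Green gives $F(a)=\int_Df\,dx=0$, and hence $a=1$. Now
$\Omega$ contains the disk $D$ of the same area, so $\Omega=D$. \qed

\subsection{Equality in Theorem~\ref{thm:disk} for
\texorpdfstring{$q>1$}{q > 1}}

The infimum $\Gamma_{p,q}(\Omega)$ is attained, by the direct method. To see
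this, take a minimizing sequence with $\norm{u_j}_p=1$. For $1<r<\infty$, the
Calder\'on--Zygmund and Poincar\'e inequalities give
$\norm{v}_{W^{2,r}}\le C\norm{\Delta v}_r$ on $W_0^{2,r}(\Omega)$, and in the
plane this space embeds compactly into $C(\overline\Omega)$
\cite[Corollary~9.10 and Chapter~7]{GT}. A subsequence therefore converges to
some $u$ uniformly, and weakly in $W_0^{2,r}(\Omega)$ for every finite
$r\in(1,q]$. Then $\norm{u}_p=1$, and
$\norm{\Delta u}_q\le\Gamma_{p,q}(\Omega)$ by weak or weak-star lower
semicontinuity. So $u\in X_q(\Omega)$ is a minimizer.

If equality holds in~\eqref{eq:main}, then~\eqref{eq:quotients} for this $u$
forces $\norm{u}_p=\norm{z}_p$, and $\Omega$ is a disk by
Theorem~\ref{thm:comparison}. The converse holds because $\Gamma_{p,q}$ is
unchanged by translations. This proves (a). \qed

\subsection{The edge \texorpdfstring{$q=1$}{q = 1}}

As in~\cite{BL}, parts (b) and (c) come from cutoffs whose Laplacians are small
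in $L^1$. One construction serves for both.

Let $K\subset\R^2$ be nonempty and compact with zero $H^1$-capacity, or
equivalently with zero logarithmic capacity. Evans's
theorem~\cite[Section~5.5]{R} provides a probability measure $\nu$ on $K$ whose
potential
\[
 \Phi(x)=\frac1{2\pi}\int_K\log\frac1{|x-y|}\,d\nu(y)
\]
equals $+\infty$ at every point of $K$. This potential is lower
semicontinuous, harmonic off $K$, and at most
$-(2\pi)^{-1}\log\operatorname{dist}(x,K)$. Fix a smooth $\eta:\R\to[0,1]$ with
$\eta=0$ on $(-\infty,1]$ and $\eta=1$ on $[2,\infty)$, and let
$\chi_j=\eta(\Phi/j)$, with value $1$ on $K$. Then $\chi_j$ is smooth, equals
$1$ near $K$, and is supported within distance $e^{-2\pi j}$ of $K$. By
Gauss's flux theorem, $|\nabla\Phi|$ has integral $\nu(K)=1$ over each regular
level curve of $\Phi$. Since $\Delta\chi_j=j^{-2}\eta''(\Phi/j)|\nabla\Phi|^2$
off $K$, the coarea formula gives
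\begin{equation}\label{eq:cutoff}
 \norm{\Delta\chi_j}_1=\frac{\norm{\eta''}_1}{j}\longrightarrow0,\qquad
 \norm{\nabla\chi_j}_2^2=\frac{\norm{\eta'}_2^2}{j}\longrightarrow0 .
\end{equation}

For (c), let $K$ be a single point of $\Omega$. For large $j$ we have
$\chi_j\in C_c^\infty(\Omega)$ and $\norm{\chi_j}_\infty=1$, so
$\Gamma_{\infty,1}(\Omega)=0$. The same applies to $\Omega^*$.

For (b), translate so that $\Omega\subset B$ and $B\setminus\Omega$ has zero
capacity, and hence zero area. Given $0\ne u\in C_c^\infty(B)$, apply the
construction to $K=\operatorname{supp}u\setminus\Omega$, with $\chi_j=0$ if
$K$ is empty. Then $u_j=(1-\chi_j)u$ belongs to $C_c^\infty(\Omega)$, and
$\chi_j\to0$ almost everywhere. By dominated convergence
and~\eqref{eq:cutoff}, $u_j\to u$ in $L^p$ for $p<\infty$, and
\[
 \Delta u-\Delta u_j=\chi_j\Delta u+2\nabla\chi_j\cdot\nabla u+u\Delta\chi_j
 \longrightarrow0\quad\text{in }L^1 .
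\]
Hence $\Gamma_{p,1}(\Omega)\le\norm{\Delta u}_1/\norm{u}_p$. Taking the
infimum over $u$ gives $\Gamma_{p,1}(\Omega)\le\Gamma_{p,1}(B)$, so that
equality holds in~\eqref{eq:main}. The proof of Theorem~\ref{thm:disk} is
complete. \qed

\end{document}
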